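\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\DC{\mathtt{DC}}
\def\DCmn{\mathtt{DC}\mu\nu}
\def\DCp{\mathtt{DC}^{+}}
\def\DCN{\mathtt{DCNat}}
\def\<{\langle}
\def\>{\rangle}
\def\cut{\bullet}
\def\inl{\mathtt{inl}}\def\inr{\mathtt{inr}}
\def\fst{\mathtt{fst}}\def\snd{\mathtt{snd}}
\def\Not{\mathtt{not}}\def\In{\mathtt{in}}\def\Out{\mathtt{out}}
\def\itr{\mathtt{itr}}\def\coitr{\mathtt{coitr}}
\def\mrec{\mathtt{mrec}}\def\mcorec{\mathtt{mcorec}}
\def\mono{\mathtt{mono}}\def\rec{\mathtt{rec}\,}
\def\qa{\mathtt{a}}\def\qe{\mathtt{e}}
\def\Nat{\mathtt{Nat}}\def\Succ{\mathtt{succ}}
\def\Pos{\mathrm{Pos}}\def\Neg{\mathrm{Neg}}\def\Abs{\mathrm{Abs}}
\def\IN{\mathrm{In}}\def\OUT{\mathrm{Out}}
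\def\lfp{\mathrm{lfp}}\def\gfp{\mathrm{gfp}}
\def\T{\mathbf{T}}\def\K{\mathbf{K}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cZ{\mathcal{Z}}
\def\cF{\mathcal{F}}
\def\sem#1{\llbracket #1\rrbracket}
\def\pole{{\bot\!\!\!\bot}}
\def\PA{\mathsf{PA}}\def\muPA{\mu\mathsf{PA}}
\def\PCA{\Pi^1_2\mbox{-}\mathsf{CA}_0}
\def\ATR{\mathsf{ATR}_0}
\def\ID{\widehat{\mathsf{ID}}_{<\omega}}
\def\LL{\mathsf{L}}\def\NN{\mathsf{N}}\def\PP{\mathsf{P}}

\title{Strong Normalization of Non-Deterministic Dual Calculi:\\
Exact Range and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimura and Tatsuta proved that the non-deterministic dual calculus $\DCmn$
with inductive and coinductive types is strongly normalizing. This paper
strengthens their theorem in two directions. It first proves strong
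normalization for a second-order extension with primitive recursion,
primitive corecursion and positive recursive types, and shows that admitting
any one non-positive recursive type destroys it. It then gives the optimal
bound on the length of reductions in $\DCmn$. Up to domination, the length
functions of typed programs are exactly the provably total functions of
$\PCA$, and strictly positive types suffice to reach this bound. Finally, it
considers the fragment whose only inductive type is that of natural numbers.
Here a single program can have reductions too long to be bounded in Peano
arithmetic. When iterators are unfolded only on numerals, the optimal bound
for this fragment is given by $\ATR$.
\end{abstract}

\section{Introduction}

Wadler's dual calculus \cite{Wad03} assigns expressions to the proofs of the
classical sequent calculus, and its reduction is cut elimination. A cut of
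the form $(S).\alpha\cut x.(S')$ can be pushed into either premise.
Call-by-value and call-by-name each fix one direction. The non-deterministic
calculus allows both, and a new choice may be made at every cut.

Kimura and Tatsuta \cite{KT13} added positive inductive and coinductive types
with iteration and coiteration. They proved that the resulting
non-deterministic system $\DCmn$ is strongly normalizing, by a translation
that ends in the second-order symmetric $\lambda$-calculus
\cite{BB96,Par00}. Their theorem raises two questions. How far can the type
system be enlarged? How long can a reduction be? The translation does not
cover primitive recursion, which they left as future work, and it passes
through full second-order logic, so it gives no sharp bound.

Write $h(D)$ for the maximal length of a reduction sequence from $D$, and
$\tilde n$ for the $n$-th numeral. Our main results are the following.
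\begin{enumerate}
\item Strong normalization holds for a system $\DCp$ which extends $\DCmn$
by second-order quantifiers, Mendler-style primitive recursion and
corecursion for arbitrary types $\mu X.A$ and $\nu X.A$, and positive
recursive types $\rec X.A$ (Theorem~\ref{thm:sn}). It fails as soon as one
non-positive recursive type is admitted (Theorem~\ref{thm:nec}).
\item For each coterm $K$ of type $\Nat$ in $\DCmn$, the function
$n\mapsto h(\tilde n\cut K)$ is provably total in $\PCA$. Conversely, each
provably total function of $\PCA$ is bounded by such a function, even with
strictly positive types. The theorem of Kimura and Tatsuta is provable in
$\PCA$ for each finite set of types, but not as a whole
(Theorem~\ref{thm:opt}).
\item In the fragment $\DCN$, whose only fixed point type is $\Nat$, the
functions $h(\tilde n\cut K)$ already bound all provably total functions of
$\ATR$. If iterators are unfolded only on numerals, this is the optimal bound
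(Theorem~\ref{thm:nat}).
\end{enumerate}
The fragment $\DCN$ is a classical version of G\"odel's $\mathsf T$, so one
would expect the ordinal $\varepsilon_0$ in (3). The ordinal of $\ATR$ is
$\Gamma_0$. Thus non-deterministic reduction can have greater
proof-theoretic strength than the underlying intuitionistic calculus. The
result (2) says that no such increase occurs for the whole of $\DCmn$.

The closest earlier result to (1) is due to Devesas Campos and Fiore
\cite{CF20}. They proved strong normalization of a second-order dual calculus
with a Mendler-style iterator and coiterator. We add primitive recursion and
recursive type equations. Like them, we use a complete lattice of candidates
and replace a non-monotone operator by its monotone hull. Downen and Ariola
\cite{DA23} treated primitive recursion on numbers and corecursion on streams
under call-by-value and call-by-name.

Mendler \cite{Men91} showed that positivity is the exact condition for
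recursive types in the $\lambda$-calculus. Sufficiency was extended to the
$\lambda\mu$-calculus by Matthes \cite{Mat05} and by David and Nour
\cite{DN07a}. Our candidates use the fixed point construction of Barbanera
and Berardi \cite{BB96}, whose relation to orthogonality is studied in
\cite{LM08,DJA20}. The property we need is that the least such fixed point is
monotone in its generators.

The closest earlier result to (2) is due to Curzi and Das \cite{CD25}. They
showed that the intuitionistic calculus $\mu\mathsf{LJ}$ represents exactly
the provably total functions of $\PCA$. We follow them in combining
realizability with a theorem of M\"ollerfeld \cite{Mol02}. Our upper bound
has to cover all non-deterministic reductions, and our lower bound uses only
strictly positive types.

For comparison with (3), the confluent classical system
$\lambda\mu^{\mathbf T}$ represents exactly the provably total functions of
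Peano arithmetic $\PA$ \cite{GKM13}. Without natural numbers, strong
normalization of the simply typed symmetric calculi has arithmetical proofs
\cite{DN07b}. Hetzl \cite{Het12} showed that the number of normal forms of an
arithmetical proof has no provably total bound when the proof varies. In (3)
the program is fixed and only its input varies. Our lower bounds use
classical realizability in the style of Krivine \cite{Kri09}. It is known in
that setting that non-deterministic choice identifies conjunction with
intersection (see \cite{Miq20}), and we use this to realize fixed point
axioms at simple types.

Section~\ref{sec:calc} defines $\DCp$, and Section~\ref{sec:ex} gives
examples. Section~\ref{sec:cand} constructs the candidates.
Section~\ref{sec:sn} proves (1). Section~\ref{sec:up} proves the upper bounds
in (2) and (3), and Section~\ref{sec:low} proves the lower bounds.

\section{The Dual Calculus $\DCp$}\label{sec:calc}

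In this section we define $\DCp$ and check that it contains $\DCmn$. We keep
the notation of \cite{KT13} as far as possible. Bound variables are always
renamed to avoid capture.

\begin{defi}[Types]
The types are given by
\[
A ::= X\mid A\land A\mid A\lor A\mid\neg A\mid\forall X.A\mid\exists X.A
\mid\mu X.A\mid\nu X.A\mid\rec X.A .
\]
We write $X\in\Pos(A)$, respectively $X\in\Neg(A)$, if every free occurrence
of $X$ in $A$ lies under an even, respectively odd, number of negations. The
type $\rec X.A$ may be formed only when $X\in\Pos(A)$. There is no condition
on $\mu X.A$ and $\nu X.A$. The relation $\approx$ is the least congruence on
types such that $\rec X.A\approx A[\rec X.A/X]$.

A type is \emph{ordinary} if it contains no $\forall$, $\exists$ or
$\mathtt{rec}$, and $X\in\Pos(A)$ for each of its subexpressions $\mu X.A$
and $\nu X.A$. These are the types of $\DCmn$. An ordinary type is
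\emph{strictly positive} if, in each such subexpression, $X$ does not occur
under a negation in $A$.
\end{defi}

\begin{defi}[Expressions and duality]
Terms, coterms and statements are given by
\begin{align*}
M &::= x\mid\<M,M\>\mid\<M\>\inl\mid\<M\>\inr\mid[K]\Not\mid(S).\alpha
 \mid\<M\>\qa\mid\<M\>\qe\\
 &\qquad\mid\In\<M\>\mid\coitr^{X.C}_x\<M,M\>
 \mid\mcorec_{\beta,\gamma,x}\<M,M\>,\\
K &::= \alpha\mid[K,K]\mid\fst[K]\mid\snd[K]\mid\Not\<M\>\mid x.(S)
 \mid\qe[K]\mid\qa[K]\\
 &\qquad\mid\Out[K]\mid\itr^{X.C}_\alpha[K,K]\mid\mrec_{f,g,\alpha}[K,K],\\
S &::= M\cut K,
\end{align*}
where $C$ is ordinary, $X\in\Pos(C)$, and $f,g$ are variables. Subscripts are
bound in the first argument.

On types, the duality $(-)^\circ$ exchanges $\land$ with $\lor$, $\forall$
with $\exists$, and $\mu$ with $\nu$. On expressions, it exchanges the $i$-th
form of term with the $i$-th form of coterm, dualizing annotations and
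arguments, and $(M\cut K)^\circ=K^\circ\cut M^\circ$.
\end{defi}

As in \cite{KT13}, we put $A\supset B=\neg A\lor B$,
$N@K=[\Not\<N\>,K]$, and
\[
\lambda x.M=(\<[x.(\<M\>\inr\cut\gamma)]\Not\>\inl\cut\gamma).\gamma .
\]
The judgments are $\Gamma\vdash\Delta\mid M:A$, $K:A\mid\Gamma\vdash\Delta$
and $\Gamma\mid S\vdash\Delta$, where $\Gamma$ declares variables and
$\Delta$ declares covariables. In the next definition we omit the contexts
$\Gamma,\Delta$ that are common to all judgments of a rule.

\begin{defi}[Typing]
The typing rules are the following rules and their duals.
\begin{gather*}
\frac{}{x:A\vdash x:A}\qquad
\frac{S\vdash\alpha:A}{\vdash(S).\alpha:A}\qquad
\frac{\vdash M:A\quad K:A\vdash}{M\cut K\vdash}\qquad
\frac{\vdash M:A\quad A\approx B}{\vdash M:B}\\[4pt]
\frac{\vdash M:A\quad\vdash N:B}{\vdash\<M,N\>:A\land B}\qquad
\frac{K:A\vdash}{\fst[K]:A\land B\vdash}\qquad
\frac{K:B\vdash}{\snd[K]:A\land B\vdash}\qquad
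\frac{K:A\vdash}{\vdash[K]\Not:\neg A}\\[4pt]
\frac{\vdash M:A}{\vdash\<M\>\qa:\forall X.A}\,(\forall R)\qquad
\frac{K:A[B/X]\vdash}{\qa[K]:\forall X.A\vdash}\,(\forall L)\qquad
\frac{\vdash M:A[\mu X.A/X]}{\vdash\In\<M\>:\mu X.A}\,(\mu R)\\[4pt]
\frac{K:C\sigma[B/X]\vdash\alpha:B\qquad L:B\vdash}
 {\itr^{X.C}_\alpha[K,L]:(\mu X.C)\sigma\vdash}\,(\mu L)\\[4pt]
\frac{K:A\mid f:X\supset B,\ g:X\supset\mu X.A\vdash\alpha:B\qquad L:B\vdash}
 {\mrec_{f,g,\alpha}[K,L]:\mu X.A\vdash}\,(\mu L^{m})
\end{gather*}
In $(\forall R)$, $X$ is not free in $\Gamma,\Delta$. In $(\mu L^m)$, $X$ is
not free in $\Gamma,\Delta,B$. In $(\mu L)$, $\sigma$ is a substitution of
types for type variables that neither changes nor introduces $X$.
\end{defi}

In $(\mu L^m)$ the variable $f$ makes a recursive call, and $g$ returns a
subobject itself. It is $g$ that turns iteration into primitive recursion.

\begin{defi}[Reduction]
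For an ordinary type $C$, the term $\mono^{X.C}_{x.M}\{N\}$, abbreviated as
$m_C\{N\}$, is $N$ if $X$ is not free in $C$. Otherwise it is given by
\begin{align*}
m_X\{N\}&=(N\cut x.(M\cut\alpha)).\alpha,\\
m_{C_1\land C_2}\{N\}&=\<m_{C_1}\{(N\cut\fst[\alpha]).\alpha\},\,
 m_{C_2}\{(N\cut\snd[\alpha]).\alpha\}\>,\\
m_{C_1\lor C_2}\{N\}&=(N\cut[y.(\<m_{C_1}\{y\}\>\inl\cut\alpha),\,
 y.(\<m_{C_2}\{y\}\>\inr\cut\alpha)]).\alpha,\\
m_{\neg C}\{N\}&=[y.(N\cut\Not\<m_C\{y\}\>)]\Not,\\
m_{\mu Y.C}\{N\}&=(N\cut\itr^{Y.C}_\alpha[y.(\In\<m_C\{y\}\>\cut\alpha),
 \beta]).\beta,\\
m_{\nu Y.C}\{N\}&=\coitr^{Y.C}_y\<m_C\{(y\cut\Out[\alpha]).\alpha\},N\>.
\end{align*}
The coterm $\mono^{X.C}_{\beta.K}\{L\}$ is
$(\mono^{X.C^\circ}_{\beta^\circ.K^\circ}\{L^\circ\})^\circ$. The relation
$\to$ is the compatible closure of the following rules and their duals.
\[
\begin{array}{ll}
(\beta\land)&\<M,N\>\cut\fst[K]\to M\cut K,\qquad
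 \<M,N\>\cut\snd[K]\to N\cut K,\\
(\beta\neg)&[K]\Not\cut\Not\<M\>\to M\cut K,\\
(\beta\forall)&\<M\>\qa\cut\qa[K]\to M\cut K,\\
(\beta\mu)&\In\<M\>\cut\itr^{X.C}_\alpha[K,L]\to
 (M\cut\mono^{X.C}_{\beta.\itr^{X.C}_\alpha[K,\beta]}\{K\}).\alpha\cut L,\\
(\beta\mu^m)&\In\<M\>\cut\mrec_{f,g,\alpha}[K,L]\to
 (M\cut K[F_K/f,\ \lambda x.x/g]).\alpha\cut L,\\
(\beta R)&(S).\alpha\cut K\to S[K/\alpha],\\
(\eta R)&(M\cut\alpha).\alpha\to M\qquad(\alpha\mbox{ not free in }M).
\end{array}
\]
Here $F_K=\lambda x.(x\cut\mrec_{f,g,\alpha}[K,\beta]).\beta$. The dual of
$(\beta R)$ is called $(\beta L)$.
\end{defi}

Reduction is finitely branching and closed under substitution. Hence an
expression $D$ is strongly normalizing (SN) if and only if the supremum
$h(D)$ of the lengths of its reduction sequences is finite.

The rules for iteration are those of \cite{KT13}, except for the annotations.
There the fixed point type is written on $\In$ and $\Out$, and the
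annotations inside $\mono$ are instantiated. Given a typed expression $D$ of
\cite{KT13}, let $\hat D$ be obtained by erasing its annotations and writing
$X.A$ on each iterator of type $\mu X.A$ and each coiterator of type
$\nu X.A$.

\begin{prop}\label{prop:embed}
The expression $\hat D$ is typable in $\DCp$, and $h(\hat D)=h(D)$.
\end{prop}
\begin{proof}
The first claim is clear. Say that $E$ represents $D$ if it is obtained in
the same way, except that an iterator of type $\mu X.A$ may carry any $X.C$
with $\mu X.A=(\mu X.C)\sigma$, and likewise for coiterators. The redexes of
$D$ and $E$ correspond bijectively. It suffices to see that representation is
preserved when corresponding redexes are contracted, where the reduct of $D$
is typed by subject reduction \cite{KT13}.

Only $(\beta\mu)$ and its dual need attention. By typing, the annotation of
$\In$ in $D$ is the type $\mu X.A$ of the iterator. So the two contracta use
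$\mono$ for $A=C\sigma$ and for $C$. The substitution $\sigma$ does not
introduce $X$. By induction on $C$, the two instances of $\mono$ therefore
consist of the same constructors, and the iterator or coiterator inserted for
a subexpression $\mu Y.C'$ or $\nu Y.C'$ has as its type an instance of that
subexpression. All other iterators and coiterators keep their types.
\end{proof}

From now on we identify $D$ with $\hat D$. Thus a derivation in $\DCmn$ uses
only ordinary types, takes $\sigma$ to be the identity, and does not use
$\approx$, $(\mu L^m)$ or the dual of $(\mu L^m)$.

\section{Examples}\label{sec:ex}

This section collects the programs that we need later. Fix a type variable
$X_0$, a variable $x_0:X_0$ and a covariable $\gamma_0:X_0$. With $\delta$
and $y$ fresh, the term $(x_0\cut\gamma_0).\delta$ and the coterm
$y.(x_0\cut\gamma_0)$ have every type. We call them \emph{dummies}. For
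statements $S$ and $S'$, put
\[
S\oplus S'=(S).\delta\cut y.(S').
\]
This statement is typable when $S$ and $S'$ are, and it reduces in one step
to each of them.

As in \cite{KT13}, let $\top=X_0\supset X_0$, $*=\lambda x.x$,
$\Nat=\mu X.(\top\lor X)$, $\tilde0=\In\<\<*\>\inl\>$,
$\Succ\<M\>=\In\<\<M\>\inr\>$ and $\widetilde{n+1}=\Succ\<\tilde n\>$.
Numerals are closed normal forms. Primitive recursion gives the predecessor
\[
\mrec_{f,g,\alpha}[\,[y.(\tilde0\cut\alpha),\,z.(g\cut(z@\alpha))],\,L\,],
\]
which passes $\tilde n$ to $L$ on the input $\widetilde{n+1}$ in a number of
steps independent of $n$.

\begin{defi}
The system $\DCN$ is the fragment of $\DCmn$ whose types are built from type
variables and $\Nat$ by $\land$, $\lor$ and $\neg$. \emph{Guarded reduction}
$\to_g$ is the restriction of $\to$ in which $(\beta\mu)$ is applied only
when $\In\<M\>$ is a numeral. We write $h_g$ for the corresponding length
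function. Clearly $h_g\le h$.
\end{defi}

Let $I(L)=\itr^{X.\top\lor X}_\alpha[H,L]$, where $H=[y.(S_0),z.(S_1)]$ and
$y$ is not free in $S_0$. The instance of $\mono$ in $(\beta\mu)$ is then
\[
[\,u.(\<u\>\inl\cut H),\ v.((v\cut I(\beta)).\beta\cut
w.(\<w\>\inr\cut H))\,].
\]
Applying $(\beta R)$ at the root, and then $(\beta\lor)$ and $(\beta L)$
repeatedly, we get
\begin{equation}\label{eq:iter}
\tilde0\cut I(L)\to_g^+S_0[L/\alpha],\qquad
\widetilde{n+1}\cut I(L)\to_g^+S_1[(\tilde n\cut I(\beta)).\beta/z,\
L/\alpha].
\end{equation}
Let $J$ be $I(\gamma_0)$ for $S_0=x_0\cut\gamma_0$ and $S_1=z\cut\alpha$.
Then $\widetilde{n+1}\cut J\to_g^+\tilde n\cut J$, and so
\begin{equation}\label{eq:count}
h_g(\tilde n\cut J)\ge n .
\end{equation}

\section{Reducibility Candidates}\label{sec:cand}

In this section we build a complete lattice on which each connective acts
monotonically, or antitonically in the case of negation. No typing is assumed
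here.

We call $(S).\alpha$ and $x.(S)$ \emph{abstractions}. A term or coterm is
\emph{basic} if it is SN and is not an abstraction. A reduct of a basic
expression is basic and has the same outermost constructor. For a set $U$ of
basic terms, let $U^\perp$ be the set of basic coterms $P$ such that
$V\cut P$ is SN for all $V\in U$. For a set $W$ of basic coterms, define
$W^\perp$ dually.

\begin{defi}[Candidates]
A \emph{candidate} is a pair $\cA=(\cA_t,\cA_c)$ with $\cA_t=\cA_c^\perp$ and
$\cA_c=\cA_t^\perp$. We write $\cA\le\cB$ if $\cA_t\subseteq\cB_t$, or
equivalently $\cA_c\supseteq\cB_c$. We put
$\lceil U\rceil=(U^{\perp\perp},U^\perp)$ and
$\lfloor W\rfloor=(W^\perp,W^{\perp\perp})$.
\end{defi}

Candidates form a complete lattice. A meet $\bigsqcap$ intersects the first
components, and a join $\bigsqcup$ intersects the second components. We have
$\lceil U\rceil\le\lfloor W\rfloor$ if and only if $V\cut P$ is SN for all
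$V\in U$ and $P\in W$.

Next we add abstractions to a candidate. For a set $Z$ of terms, let
$\Abs(Z)$ be the set of coterms $x.(S)$ such that $S[M/x]$ is SN for all
$M\in Z$. For a set of coterms, define $\Abs$ dually. Both operations reverse
inclusion.

\begin{defi}
The set $\T\cA$ is the least fixed point of the monotone operator
$Z\mapsto\cA_t\cup\Abs(\cA_c\cup\Abs(Z))$. We put
$\K\cA=\cA_c\cup\Abs(\T\cA)$. Thus $\T\cA=\cA_t\cup\Abs(\K\cA)$.
\end{defi}

\begin{lem}\label{lem:sat}
The following claims hold, as do their duals.
\begin{enumerate}
\item $\T\cA$ contains all variables, and its elements are SN.
\item $M\in\T\cA$ if and only if $M\cut K$ is SN for all $K\in\K\cA$.
\item If $\cA\le\cB$, then $\T\cA\subseteq\T\cB$ and $\K\cA\supseteq\K\cB$.
\end{enumerate}
The claims (1) and (2) do not depend on the fixed point being least.
\end{lem}
\begin{proof}
(1) If $P$ is basic, all reductions of $x\cut P$ take place inside $P$. Hence
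$x\in\cA_t$, and dually $\alpha\in\cA_c$. If $(S).\alpha\in\T\cA$, then
$S=S[\alpha/\alpha]$ is SN. So is $(S).\alpha$, since an $(\eta R)$ step at
the root yields a subexpression of a reduct of $S$.

(2) Suppose that $M\cut K$ is SN for all $K\in\K\cA$. Then $M$ is SN. If $M$
is basic, it is in $\cA_c^\perp=\cA_t$. If $M=(S).\alpha$, then $S[K/\alpha]$
is a reduct of $M\cut K$, so $M\in\Abs(\K\cA)$. This proves the ``if'' part.

We next show that $\T\cA$ is closed under reduction. This is clear for
$\cA_t$, and for a step inside the body of an abstraction. If
$(M\cut\alpha).\alpha\in\T\cA$ reduces to $M$ by $(\eta R)$, then $M\cut K$
is SN for all $K\in\K\cA$, so $M\in\T\cA$ by the ``if'' part. Dually, $\K\cA$
is closed under reduction.

Now let $M\in\T\cA$ and $K\in\K\cA$. We show that $M\cut K$ is SN by
induction on $h(M)+h(K)$. If both are basic, this holds by the definition of
a candidate. Otherwise a step at the root is $(\beta R)$ or $(\beta L)$, and
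its result is SN by the definition of $\Abs$. A step inside $M$ or $K$ is
covered by the induction hypothesis.

(3) The operator that defines $\T\cA$ increases with $\cA_t$ and decreases
with $\cA_c$. Hence $\T\cA\subseteq\T\cB$. It follows that
$\K\cA\supseteq\K\cB$.
\end{proof}

\begin{lem}\label{lem:root}
Let $V$ and $P$ be basic. If $V\cut P$ is a redex whose contractum is SN,
then $V\cut P$ is SN.
\end{lem}
\begin{proof}
Let $S$ be the contractum. If $V\to^*V'$ and $P\to^*P'$, then $V'\cut P'$ is
a redex of the same rule, and its contractum is a reduct of $S$. For
$(\beta\mu)$ and $(\beta\mu^m)$ this holds because the arguments of the redex
are only copied into a fixed context or substituted into each other. So the
claim follows by induction on $h(V)+h(P)$.
\end{proof}

\begin{defi}\label{def:ops}
For candidates $\cA,\cB$ and any function $\Phi$ on candidates, put
\begin{align*}
\cA\land\cB&=\lceil\{\<M,N\>\mid M\in\T\cA,\ N\in\T\cB\}\rceil,&
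\cA\lor\cB&=\lfloor\{[K,L]\mid K\in\K\cA,\ L\in\K\cB\}\rfloor,\\
\forall\Phi&=\lceil\{\<M\>\qa\mid M\in\textstyle\bigcap_\cX\T\Phi(\cX)\}
 \rceil,&
\exists\Phi&=\lfloor\{\qe[K]\mid K\in\textstyle\bigcap_\cX\K\Phi(\cX)\}
 \rfloor,\\
\IN\,\cA&=\lceil\{\In\<M\>\mid M\in\T\cA\}\rceil,&
\OUT\,\cA&=\lfloor\{\Out[K]\mid K\in\K\cA\}\rfloor,\\
\neg\cA&=\lceil\{[K]\Not\mid K\in\K\cA\}\rceil,&
\cA\supset\cB&=\neg\cA\lor\cB.
\end{align*}
\end{defi}

By Lemma~\ref{lem:sat}(3), $\neg$ is antitone, and $\land$, $\lor$,
$\forall$, $\exists$, $\IN$ and $\OUT$ are monotone.

\begin{lem}\label{lem:rules}
The following claims hold, as do their duals.
\begin{enumerate}
\item If $M\in\T\cA$ and $K\in\K\cA$, then $M\cut K$ is SN. If $S[K/\alpha]$
is SN for all $K\in\K\cA$, then $(S).\alpha\in\T\cA$.
\item If $M\in\T\cA$ and $N\in\T\cB$, then $\<M,N\>\in\T(\cA\land\cB)$ and
$\In\<M\>\in\T(\IN\,\cA)$. If $K\in\K\cA$, then
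$\fst[K]\in\K(\cA\land\cB)$, $\snd[K]\in\K(\cB\land\cA)$ and
$[K]\Not\in\T(\neg\cA)$.
\item If $M\in\T\Phi(\cX)$ for all $\cX$, then $\<M\>\qa\in\T(\forall\Phi)$.
If $K\in\K\Phi(\cX)$ for some $\cX$, then $\qa[K]\in\K(\forall\Phi)$.
\item If $M[N/x]\in\T\cB$ for all $N\in\T\cA$, then
$\lambda x.M\in\T(\cA\supset\cB)$.
\end{enumerate}
\end{lem}
\begin{proof}
The claim (1) has been shown. Each expression in (2), (3) and their duals is
either one of the generators in Definition~\ref{def:ops}, or is basic and
forms a redex with each generator. In the second case the contractum is SN by
(1), and Lemma~\ref{lem:root} applies. For (4), let $K\in\K(\cA\supset\cB)$.
Then $x.(\<M\>\inr\cut K)\in\K\cA$, so
$\<[x.(\<M\>\inr\cut K)]\Not\>\inl\cut K$ is SN. Now use (1).
\end{proof}

The construction of $\T$ and $\K$ is not self-dual, but the lemmas above are.
We use only these lemmas, so each argument below has a valid dual.

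\section{Strong Normalization of $\DCp$}\label{sec:sn}

In this section we interpret types by candidates and prove strong
normalization. We then show that the condition on recursive types cannot be
relaxed.

\begin{defi}
Let $\xi$ map type variables to candidates. Put $\sem X\xi=\xi(X)$, and
interpret $\land,\lor,\neg$ by Definition~\ref{def:ops}. With
$\Phi(\cX)=\sem A\xi[X:=\cX]$, put
\begin{gather*}
\sem{\forall X.A}\xi=\forall\Phi,\qquad
\sem{\exists X.A}\xi=\exists\Phi,\qquad
\sem{\rec X.A}\xi=\lfp\,\Phi,\\
\sem{\mu X.A}\xi=\lfp\Bigl(\cX\mapsto\bigsqcup_{\cY\le\cX}\IN\,\Phi(\cY)
\Bigr),\qquad
\sem{\nu X.A}\xi=\gfp\Bigl(\cX\mapsto\bigsqcap_{\cY\ge\cX}\OUT\,\Phi(\cY)
\Bigr).
\end{gather*}
\end{defi}

\begin{lem}\label{lem:interp}
The following claims hold.
\begin{enumerate}
\item $\sem A\xi$ is defined. It is monotone in $\xi(X)$ if $X\in\Pos(A)$,
and antitone in $\xi(X)$ if $X\in\Neg(A)$.
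\item $\sem{A[B/X]}\xi=\sem A\xi[X:=\sem B\xi]$, and $A\approx B$ implies
$\sem A\xi=\sem B\xi$.
\item If $X\in\Pos(A)$, then $\sem{\mu X.A}\xi=\lfp(\IN\circ\Phi)$ and
$\sem{\nu X.A}\xi=\gfp(\OUT\circ\Phi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use induction on $A$. The operators for $\mu$ and $\nu$ are monotone
in $\cX$ for every $\Phi$. The operator for $\mathtt{rec}$ is monotone by the
induction hypothesis. So the fixed points exist. Joins, meets and least and
greatest fixed points preserve the pointwise order on operators, which gives
the dependence on parameters.

(2) The first equation follows by induction on $A$. The second follows from
the first and the fixed point equation for $\mathtt{rec}$.

(3) For monotone $\Phi$, the join and the meet are attained at $\cY=\cX$.
\end{proof}

We write $x.M:\cA\Rightarrow\cB$ if $M[N/x]\in\T\cB$ for all $N\in\T\cA$.
Dually, we write $\beta.K:\cA\Rightarrow\cB$ if $K[L/\beta]\in\K\cA$ for all
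$L\in\K\cB$.

\begin{lem}\label{lem:mono}
Let $C$ be ordinary, and write $C[\cX]$ for $\sem C\xi[X:=\cX]$. The
following claims hold, as do their duals.
\begin{enumerate}
\item Assume that $X\in\Pos(C)$ and $x.M:\cA\Rightarrow\cB$, or that
$X\in\Neg(C)$ and $x.M:\cB\Rightarrow\cA$. Then $N\in\T C[\cA]$ implies
$\mono^{X.C}_{x.M}\{N\}\in\T C[\cB]$.
\item Assume that $X\in\Pos(C)$ and $\alpha.K:C[\cB]\Rightarrow\cB$. Then
$L\in\K\cB$ implies $\itr^{X.C}_\alpha[K,L]\in\K\sem{\mu X.C}\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $C$, for all $X$ and $\xi$ at once. For a given $C$ we
prove (1) and its dual first.

(1) If $X$ is not free in $C$, there is nothing to prove. We use
Lemma~\ref{lem:rules} in the remaining cases.

The case $C=X$. For $K\in\K\cB$ we have $x.(M\cut K)\in\K\cA$. Hence
$m_X\{N\}\in\T\cB$.

The case $C=C_1\land C_2$. We have $(N\cut\fst[\alpha]).\alpha\in\T C_1[\cA]$
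and $(N\cut\snd[\alpha]).\alpha\in\T C_2[\cA]$. Apply the induction
hypothesis to both and form the pair.

The case $C=C_1\lor C_2$. Let $K\in\K C[\cB]$. By the induction hypothesis,
\begin{equation}\label{eq:case}
[y.(\<m_{C_1}\{y\}\>\inl\cut K),\ y.(\<m_{C_2}\{y\}\>\inr\cut K)]
\in\K C[\cA].
\end{equation}
So its cut with $N$ is SN, and $m_C\{N\}\in\T C[\cB]$.

The case $C=\neg C_1$. The induction hypothesis with $\cA$ and $\cB$
exchanged gives $y.m_{C_1}\{y\}:C_1[\cB]\Rightarrow C_1[\cA]$. Hence
$y.(N\cut\Not\<m_{C_1}\{y\}\>)\in\K C_1[\cB]$, and the claim follows.

The case $C=\mu Y.C_1$. Write $C_1[\cX,\cY]$ for
$\sem{C_1}\xi[X:=\cX,Y:=\cY]$. Put $\cM=C[\cB]$, so that
$\cM=\IN\,C_1[\cB,\cM]$. By the induction hypothesis (1), the coterm
$K=y.(\In\<m_{C_1}\{y\}\>\cut\alpha)$ satisfies
$\alpha.K:C_1[\cA,\cM]\Rightarrow\cM$. By the induction hypothesis (2) for
$Y.C_1$ and $\xi[X:=\cA]$, we have $\itr^{Y.C_1}_\alpha[K,L]\in\K C[\cA]$ for
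all $L\in\K\cM$. Hence $m_C\{N\}\in\T\cM$.

The case $C=\nu Y.C_1$. Put $\cM=C[\cA]$, so that
$\cM=\OUT\,C_1[\cA,\cM]$. By the induction hypothesis (1),
$y.m_{C_1}\{(y\cut\Out[\alpha]).\alpha\}:\cM\Rightarrow C_1[\cB,\cM]$. Apply
the dual of (2) for $Y.C_1$ and $\xi[X:=\cB]$.

(2) The coterm $K=K[\alpha/\alpha]$ is SN, so
$W=\{\itr^{X.C}_\alpha[K,L]\mid L\in\K\cB\}$ consists of basic coterms. Put
$\cZ=\lfloor W\rfloor$. Then
$\beta.\itr^{X.C}_\alpha[K,\beta]:\cZ\Rightarrow\cB$. By the dual of (1), for
all $L'\in\K\cB$,
\[
\mono^{X.C}_{\beta.\itr^{X.C}_\alpha[K,\beta]}\{K[L'/\alpha]\}\in\K C[\cZ].
\]
Hence, for $M\in\T C[\cZ]$, the abstraction in the contractum of
$\In\<M\>\cut\itr^{X.C}_\alpha[K,L]$ belongs to $\T\cB$. So the contractum is
SN when $L\in\K\cB$, and the redex is SN by Lemma~\ref{lem:root}. This shows
$\IN\,C[\cZ]\le\cZ$. Therefore $\sem{\mu X.C}\xi\le\cZ$, and
$W\subseteq\K\sem{\mu X.C}\xi$.
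\end{proof}

\begin{prop}\label{prop:adeq}
Let $\theta$ substitute an element of $\T\sem A\xi$ for each $x:A$ in
$\Gamma$, and an element of $\K\sem A\xi$ for each $\alpha:A$ in $\Delta$.
Then $\Gamma\vdash\Delta\mid M:A$ implies $M\theta\in\T\sem A\xi$,
$K:A\mid\Gamma\vdash\Delta$ implies $K\theta\in\K\sem A\xi$, and
$\Gamma\mid S\vdash\Delta$ implies that $S\theta$ is SN.
\end{prop}
\begin{proof}
We use induction on the derivation, for all $\xi$ and $\theta$. The rule
$(\mu R)$ is sound because $\IN\,\Phi(\cM)\le\cM$ for
$\cM=\sem{\mu X.A}\xi$. The rule $(\mu L)$ is Lemma~\ref{lem:mono}(2) for the
valuation $Y\mapsto\sem{Y\sigma}\xi$. Up to duality, every other rule except
$(\mu L^m)$ follows directly from Lemmas~\ref{lem:rules}
and~\ref{lem:interp}(2).

Consider $(\mu L^m)$. We write $K$ for $K\theta$, and put
$\cM=\sem{\mu X.A}\xi$ and $\cB=\sem B\xi$. By the induction hypothesis for
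$\xi[X:=\cY]$, for every candidate $\cY$ we have
\begin{equation}\label{eq:mend}
K[F/f,G/g,L/\alpha]\in\K\Phi(\cY)\quad\mbox{if }
F\in\T(\cY\supset\cB),\ G\in\T(\cY\supset\cM),\ L\in\K\cB .
\end{equation}
In particular $K$ is SN. Put
$W=\{\mrec_{f,g,\alpha}[K,L]\mid L\in\K\cB\}$ and
$\cZ=\cM\sqcap\lfloor W\rfloor$.

Let $\cY\le\cZ$. Then $W\subseteq\K\cY$ and $\T\cY\subseteq\T\cM$. By
Lemma~\ref{lem:rules}(4), $F_K\in\T(\cY\supset\cB)$ and
$\lambda x.x\in\T(\cY\supset\cM)$. By \eqref{eq:mend},
$(M\cut K[F_K/f,\lambda x.x/g]).\alpha\in\T\cB$ for every
$M\in\T\Phi(\cY)$. Lemma~\ref{lem:root} now gives
$\IN\,\Phi(\cY)\le\lfloor W\rfloor$. Since $\cY\le\cM$, we also have
$\IN\,\Phi(\cY)\le\cM$. Thus
$\bigsqcup_{\cY\le\cZ}\IN\,\Phi(\cY)\le\cZ$. Hence $\cM\le\cZ$, and
$W\subseteq\K\cM$.
\end{proof}

\begin{thm}[Strong normalization of $\DCp$]\label{thm:sn}
Every typable expression of $\DCp$ is SN.
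\end{thm}
\begin{proof}
By Lemma~\ref{lem:sat}(1), we may take $\theta$ to be the identity in
Proposition~\ref{prop:adeq}, and the elements of $\T\cA$ and $\K\cA$ are SN.
\end{proof}

\begin{thm}[Necessity of positivity]\label{thm:nec}
Let $A$ be a type with $X\notin\Pos(A)$. If $R=\rec X.A$ is admitted as a
type, with $R\approx A[R/X]$, then some typable statement reduces to itself
in one or more steps.
\end{thm}
\begin{proof}
Fix an occurrence of $X$ in $A$ under an odd number of negations. Take a
variable $z:R$ and a covariable $\zeta:R$. For each subexpression $B$ of $A$
that contains this occurrence, we define a term $M_B$ and a coterm $K_B$ with
the following properties.
\begin{enumerate}
\item[(a)] In the context $x_0,\gamma_0,z,\zeta$, both have the type
$B\sigma$ for every substitution $\sigma$ with $X\sigma=R$.
\item[(b)] $M_B\cut K_B\to^*z\cut\zeta$.
\item[(c)] If the occurrence is positive in $B$, then $\zeta$ is not free in
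$M_B$ and $z$ is not free in $K_B$. If it is negative in $B$, then $z$ is not
free in $M_B$ and $\zeta$ is not free in $K_B$.
\end{enumerate}
In the following table, $M$ and $K$ are the expressions for $B_1$, and $d$ is
a dummy.
\[
\begin{array}{c|cccccc}
B&X&B_1\land B_2&\neg B_1&\forall Y.B_1&\mu Y.B_1&\rec Y.B_1\\\hline
M_B&z&\<M,d\>&[K]\Not&\<M\>\qa&\In\<M\>&M\\
K_B&\zeta&\fst[K]&\Not\<M\>&\qa[K]&\mrec_{f,g,\alpha}[K,\gamma_0]&K
\end{array}
\]
The remaining cases are symmetric or dual. For $\mu Y.B_1$, we type $M$ with
$Y$ instantiated by $(\mu Y.B_1)\sigma$, and $K$ with $Y$ left as a fresh
variable. As $f,g,\alpha$ are not free in $K$, the cut reduces to
$(M\cut K).\alpha\cut\gamma_0$ and then to $M\cut K$. For $\rec Y.B_1$ we
instantiate $Y$ by $(\rec Y.B_1)\sigma$ and use $\approx$. The other
verifications are immediate.

Both $M_A$ and $K_A$ have the type $R$. Put $L=z.(z\cut K_A)$ and
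$N=M_A[L/\zeta]$. By (c) and (b),
\[
N\cut L\to N\cut K_A[N/z]=(M_A\cut K_A)[N/z,L/\zeta]\to^*N\cut L.\qedhere
\]
\end{proof}

\section{Upper Bounds for $\DCmn$ and $\DCN$}\label{sec:up}

In this section we determine how much arithmetic the preceding proof uses. We
take $\PA$ with symbols for all primitive recursive functions.

The theory $\muPA$ extends $\PA$ by formulas $t\in\mu Zy.\varphi$, where the
predicate variable $Z$ occurs only positively in $\varphi$. Parameters and
nesting are allowed. Its additional axioms are
\begin{gather*}
\forall y\,(\varphi(\mu Zy.\varphi,y)\to y\in\mu Zy.\varphi),\\
\forall y\,(\varphi(\psi,y)\to\psi(y))\to
\forall y\,(y\in\mu Zy.\varphi\to\psi(y))
\end{gather*}
for all formulas $\psi$. The theory $\ID$ extends $\PA$ by predicate symbols
$\PP$ with axioms $\forall y\,(\PP(y)\leftrightarrow\varphi(\PP,y))$, where
$\varphi(Z,y)$ is positive in $Z$ and may contain earlier such symbols. These
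fixed points are not asserted to be least. Both theories have induction for
all their formulas. We use two known theorems.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm(M\"ollerfeld \cite{Mol02}; see also \cite{CD25})} The theories
$\muPA$ and $\PCA$ prove the same arithmetical sentences.
\item {\rm(Avigad \cite{Avi96})} The theories $\ID$ and $\ATR$ prove the same
arithmetical sentences.
\end{enumerate}
\end{thm}

The proof-theoretic ordinal of the theories in (2) is $\Gamma_0$
\cite{Fef82}.

We code expressions by numbers, and formalize ``$D$ is SN'' by the
arithmetical statement that the reduction sequences from $D$ have bounded
length. For a finite set $\cF$ of types, an expression is
\emph{$\cF$-typed} if it has a derivation in $\DCmn$ all of whose types are
in $\cF$.

\begin{prop}\label{prop:upmu}
For each finite set $\cF$ of ordinary types, $\muPA$ proves that every
$\cF$-typed expression is SN.
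\end{prop}
\begin{proof}
Represent a candidate $\cA$ by a formula, possibly with number parameters,
that defines $\cA_t$. The formulas for $U^\perp$ and $\Abs(Z)$ are
first-order and contain $U$ and $Z$ only negatively. Hence $\T\cA$ is defined
by the $\mu$-formula for
$Z\mapsto\cA_t\cup\Abs(\cA_t^\perp\cup\Abs(Z))$. This formula is positive in
$\cA_t$, and the formula for $\K\cA$ is negative in $\cA_t$. So
$\land,\lor,\IN,\OUT$ are given by positive formulas, and $\neg$ by a
negative one.

By induction on an ordinary type $A$ we obtain a formula for $\sem A_t$, with
a predicate variable for each free type variable. It is positive in the
variables of $\Pos(A)$ and negative in those of $\Neg(A)$. For $\mu X.A$ and
$\nu X.A$ we take the least and the greatest fixed point of the positive
formulas for $\IN\circ\Phi$ and $\OUT\circ\Phi$, as in
Lemma~\ref{lem:interp}(3). Greatest fixed points are defined from least ones
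by complementation. These fixed points are candidates, because every value of
$\IN$ or $\OUT$ has the form $W^\perp$. The equation
$\sem{A[B/X]}=\sem A[X:=\sem B]$ is an identity of formulas.

For any given formulas, the proofs of Lemmas~\ref{lem:sat} and
\ref{lem:root}, and of Lemma~\ref{lem:rules}(1), (2), are proofs in $\muPA$.
They use induction on numbers and, for Lemma~\ref{lem:sat}(3), the second
fixed point axiom. Lemma~\ref{lem:mono} becomes a schema, proved by an
external induction on $C$. Each instance uses finitely many earlier
instances. The candidate $\cZ$ in part (2) is given by a formula with $K$ as
a further parameter. The step from $\IN\,C[\cZ]\le\cZ$ to
$\sem{\mu X.C}\le\cZ$ is an instance of the second fixed point axiom.

Finally, interpret all free type variables by the least candidate. No rule of
$\DCmn$ requires a change of valuation. Since $\cF$ is finite, the statements
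``$A\in\cF$ and $M\in\T\sem A$'' and ``$A\in\cF$ and $K\in\K\sem A$'' are
expressed by single formulas. So the induction on derivations in
Proposition~\ref{prop:adeq} is an instance of induction in $\muPA$.
\end{proof}

\begin{prop}\label{prop:upnat}
For each finite set $\cF$ of types of $\DCN$, the theory $\ID$ proves that
every $\cF$-typed expression is SN for $\to_g$.
\end{prop}
\begin{proof}
We repeat Section~\ref{sec:cand} for $\to_g$ and for the expressions that use
only the constructors of $\DCN$. Since numerals are closed normal forms,
$\to_g$ is closed under substitution and Lemma~\ref{lem:root} still holds. We
let $\T\cA$ be any fixed point of its defining operator.
Lemma~\ref{lem:sat}(1), (2) and Lemma~\ref{lem:rules}(1), (2), (4) remain
valid, and we shall not use monotonicity.

Interpret $\Nat$ and all type variables by the greatest candidate, whose
first component contains all basic terms. Then $(\mu R)$ is sound. For
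$(\mu L)$, assume $\alpha.K:\sem\top\lor\cB\Rightarrow\cB$, and put
$I(L)=\itr^{X.\top\lor X}_\alpha[K,L]$.

We show by induction on $n$ that $\tilde n\cut I(L)$ is SN for all
$L\in\K\cB$. Let $\cY_n=\lceil\{\tilde m\mid m<n\}\rceil$. The induction
hypothesis gives $\beta.I(\beta):\cY_n\Rightarrow\cB$. We have
$*\in\T\sem\top$ by Lemma~\ref{lem:rules}(4). Hence $\tilde n=\In\<M\>$ with
$M\in\T(\sem\top\lor\cY_n)$. The dual of Lemma~\ref{lem:mono}(1) for
$\top\lor X$ uses only Lemma~\ref{lem:rules}. As in the proof of
Lemma~\ref{lem:mono}(2), it shows that the contractum of $\tilde n\cut I(L)$
is SN. Lemma~\ref{lem:root} completes the induction.

Now let $V$ be any basic term. A reduction of $V\cut I(L)$ can make its first
step at the root only from a reduct of some $\tilde n\cut I(L)$. So
$V\cut I(L)$ is SN by induction on $h_g(V)+h_g(I(L))$. Hence
$I(L)\in\K\sem\Nat$, and $(\mu L)$ is sound.

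This argument uses $\T\cA$ only for the interpretations of the finitely many
subexpressions of $\top$ and of the types in $\cF$, where $\Nat$ counts as an
atom, and for the two families $\cY_n$ and $\sem\top\lor\cY_n$. Each of these
is a fixed point of a positive operator that is first-order in the preceding
ones. For the families, $n$ is coded into the argument. So the proof is
formalized in $\ID$, with the induction on derivations treated as in
Proposition~\ref{prop:upmu}.
\end{proof}

\section{Lower Bounds for $\DCmn$ and $\DCN$}\label{sec:low}

In this section we extract expressions with long reductions from proofs. We
first put the proofs in a convenient form.

\begin{defi}[The system $\LL$]
The formulas are
\[
\varphi::= t=u\mid\NN(t)\mid Z(t)\mid\varphi\land\varphi\mid
\varphi\lor\varphi\mid\neg\varphi\mid\forall y\varphi\mid\exists y\varphi
\mid t\in\mu Zy.\varphi\mid t\in\nu Zy.\varphi,
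\]
where $\neg$ is applied only to formulas without free predicate variables.
Sequents also consist of such formulas. The rules are those of first-order LK
with cut, together with the following.
\begin{enumerate}
\item[(a)] Each sequent of equations that is true under all assignments is an
axiom. So is $t=u,\varphi(t)\vdash\varphi(u)$.
\item[(b)] $\vdash\NN(0)$ and $\NN(t)\vdash\NN(st)$ are axioms. From
$\Gamma\vdash\Delta,\varphi(0)$ and
$\Gamma,\varphi(y)\vdash\Delta,\varphi(sy)$ with $y$ fresh, infer
$\Gamma,\NN(t)\vdash\Delta,\varphi(t)$.
\item[(c)] $\varphi(\mu Zy.\varphi,t)\vdash t\in\mu Zy.\varphi$ is an axiom.
From $\Gamma,\varphi(\psi,y)\vdash\Delta,\psi(y)$ with $y$ fresh, infer
$\Gamma,t\in\mu Zy.\varphi\vdash\Delta,\psi(t)$. The dual rules hold for
$\nu$.
\end{enumerate}
\end{defi}

The \emph{relativization} $\varphi^\NN$ replaces $\forall y\,\psi$,
$\exists y\,\psi$, $\mu Zy.\psi$ and $\nu Zy.\psi$ throughout by
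$\forall y(\neg\NN(y)\lor\psi)$, $\exists y(\NN(y)\land\psi)$,
$\mu Zy.(\NN(y)\land\psi)$ and $\nu Zy.(\neg\NN(y)\lor\psi)$, respectively.

\begin{lem}\label{lem:rel}
Let $g$ be primitive recursive. If $\muPA$ proves
$\forall x\exists y\,g(x,y)=0$, then $\LL$ proves
\begin{equation}\label{eq:goal}
\NN(x)\vdash\exists y\,(\NN(y)\land g(x,y)=0).
\end{equation}
If $\ID$ proves it, then \eqref{eq:goal} is provable without $\mu$ and $\nu$
from the relativized fixed point axioms.
\end{lem}
\begin{proof}
Instantiate any free predicate variables in the $\muPA$ proof, and put all
formulas in negation normal form. Here the negation of
$\vartheta=\mu Zy.\varphi$ becomes $\vartheta'=\nu Zy.\varphi'$, where
$\varphi'$ is the normal form of $\neg\varphi[\neg Z/Z]$. By positivity, no
predicate variable is negated in the result.

Call $\chi$ and $\chi'$ complementary if $\chi,\chi'\vdash$ and
$\vdash\chi,\chi'$ are provable. The normal forms of a formula and of its
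negation are complementary whenever their corresponding predicate variables
are instantiated by complementary formulas. This is shown by induction on the
formula. In the fixed point case, $\vartheta\vdash\neg\vartheta'$ follows by
the rule for $\mu$ with $\psi=\neg\vartheta'$, and
$\neg\vartheta\vdash\vartheta'$ follows by the rule for $\nu$ with
$\psi=\neg\vartheta$. Their premises come from the unfolding axioms and the
induction hypothesis. Hence the proof translates into $\LL$ with unrestricted
induction on numbers.

Now relativize it. The system $\LL$ proves that $\NN$ is closed under each
primitive recursive function, by (a), (b) and induction on the definition of
the function. Relativized induction follows from (b) applied to
$\NN(y)\land\varphi^\NN(y)$. The relativized rules (c) follow from (c), since
the guard $\NN(y)$ is built into the relativized operators. For $\ID$ only
the relativization is needed.
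\end{proof}

We next assign types to formulas. Put $|t=u|=X_0$, $|\NN(t)|=\Nat$ and
$|Z(t)|=X_Z$. Let $|-|$ commute with $\land,\lor,\neg$, and put
\begin{gather*}
|\forall y\varphi|=|\varphi|\land|\varphi|,\qquad
|\exists y\varphi|=|\varphi|\lor|\varphi|,\\
|t\in\mu Zy.\varphi|=\mu X_Z.|\varphi|,\qquad
|t\in\nu Zy.\varphi|=\nu X_Z.|\varphi|.
\end{gather*}
All these types are strictly positive. The repetition in the types of
quantifiers is needed for Lemma~\ref{lem:mono2}.

A \emph{pole} is a set $\pole$ of statements such that $S\to S'$ and
$S'\in\pole$ imply $S\in\pole$. When $\mu$ and $\nu$ are absent from the
formulas, we require this only for $\to_g$, and all reductions used below are
guarded.

For the rest of the section, $U^\perp$ is the set of \emph{all} coterms $K$
such that $M\cut K\in\pole$ for every $M\in U$, and dually. A candidate is a
pair $\cA=(\T\cA,\K\cA)$ of mutually orthogonal sets in this sense, that is,
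$\T\cA=(\K\cA)^\perp$ and $\K\cA=(\T\cA)^\perp$. The order, $\lceil-\rceil$,
$\lfloor-\rfloor$, $\land$, $\lor$, $\neg$, $\IN$ and $\OUT$ are defined as
before. Now $\T$ sends meets to intersections, and $\K$ sends joins to
intersections. Lemma~\ref{lem:root} and Lemma~\ref{lem:rules}(1), (2) hold
with ``SN'' replaced by ``in $\pole$'' and with no restriction to basic
expressions. Each of them follows at once from the closure condition on
$\pole$.

An \emph{assignment} $\rho$ sends number variables to numbers, and predicate
variables to families $(\cA(n))_{n\in\mathbb N}$ of candidates. Families are
ordered pointwise. We interpret $t=u$ by the greatest candidate if it is
true, and by the least candidate if it is false. Thus, for a true equation
$\T$ contains all terms, and for a false one $\K$ contains all coterms. The
connectives $\land,\lor,\neg$ are interpreted by the corresponding
operations. Writing $\varphi_n$ for $\sem\varphi\rho[y:=n]$, we put
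\begin{gather*}
\sem{\NN(t)}\rho=\lceil\{\widetilde{\rho t}\}\rceil,\qquad
\sem{Z(t)}\rho=\rho(Z)(\rho t),\\
\sem{\forall y\varphi}\rho=\textstyle\bigsqcap_n(\varphi_n\land\varphi_n),
\qquad
\sem{\exists y\varphi}\rho=\textstyle\bigsqcup_n(\varphi_n\lor\varphi_n).
\end{gather*}
Finally, $\sem{t\in\mu Zy.\varphi}\rho$ is the value at $\rho t$ of the least
fixed point of
\[
\cX\mapsto(\IN\,\sem\varphi\rho[Z:=\cX,y:=n])_{n\in\mathbb N},
\]
and $\nu$ is interpreted dually. The interpretation is monotone in all
predicate variables and commutes with substitution.

\begin{lem}\label{lem:mono2}
Let $\cA$ and $\cB$ be families. The following claims hold, as do their
duals.
\begin{enumerate}
\item If $x.M:\cA(n)\Rightarrow\cB(n)$ for all $n$, and
$N\in\T\sem\varphi\rho[Z:=\cA]$, then
$\mono^{X_Z.|\varphi|}_{x.M}\{N\}\in\T\sem\varphi\rho[Z:=\cB]$.
\item If $\alpha.K:\sem\varphi\rho[Z:=\cB,y:=n]\Rightarrow\cB(n)$ for all
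$n$, and $L\in\K\cB(\rho t)$, then
$\itr^{X_Z.|\varphi|}_\alpha[K,L]\in\K\sem{t\in\mu Zy.\varphi}\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
We follow the proof of Lemma~\ref{lem:mono}, by induction on $\varphi$, with
families in place of $\cA$, $\cB$, $\cM$ and $\cZ$. The expressions do not
depend on the index, so each step is carried out at every index. In (2), put
$\cZ(n)=\lfloor\{\itr_\alpha[K,L]\mid L\in\K\cB(n)\}\rfloor$. The dual of (1)
gives $\IN\,\sem\varphi\rho[Z:=\cZ,y:=n]\le\cZ(n)$ for all $n$, so the least
fixed point is below $\cZ$.

In (1), equations, $\NN(t)$ and negations do not contain $Z$, and $Z(t)$ is
the variable case. The quantifiers are the only new cases. For
$\forall y\psi$, apply the case of $\land$ for each value of $y$ and take the
intersection.

For $\exists y\psi$, let $K\in\K\sem{\exists y\psi}\rho[Z:=\cB]$. Then $K$
belongs to the coterm part of each member of the join. The statement
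$\mono\{N\}\cut K$ reduces by $(\beta R)$ to $N\cut K'$, where $K'$ is the
coterm in \eqref{eq:case}. The case of $\lor$, applied for each value of $y$,
shows that $K'\in\K\sem{\exists y\psi}\rho[Z:=\cA]$. Hence $N\cut K'$ is in
$\pole$, and so is $\mono\{N\}\cut K$.
\end{proof}

A statement $S$ \emph{realizes} a sequent
$\varphi_1,\ldots,\varphi_k\vdash\psi_1,\ldots,\psi_l$ if the following two
conditions hold. First, $S$ is typable in $\DCmn$ in the context consisting
of $x_0$, $\gamma_0$, the $x_i:|\varphi_i|$ and the $\alpha_j:|\psi_j|$
($i,j\ge1$). Second, for every pole and every $\rho$, each substitution of
elements of $\T\sem{\varphi_i}\rho$ for the $x_i$ and of
$\K\sem{\psi_j}\rho$ for the $\alpha_j$ sends $S$ into $\pole$.

\begin{prop}\label{prop:real}
Every sequent provable in $\LL$ is realized by a statement whose derivation
uses only strictly positive types.
\end{prop}
\begin{proof}
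We use induction on the proof. Identity is realized by $x\cut\alpha$, and cut
by $(S).\alpha\cut x.(S')$. Weakening leaves the realizer unchanged, and
contraction identifies two variables or two covariables. For a propositional
rule, we abstract the active formula of each premise, apply the corresponding
constructor, and cut the result with the variable or covariable of the
principal formula. This is sound by Lemma~\ref{lem:rules}.

The quantifier rules are treated in the same way. The right and left rules of
$\forall$ use $\<M,M\>$ and $\fst[K]$, and those of $\exists$ use $\<M\>\inl$
and $[K,K]$. In the right rule of $\forall$, the eigenvariable condition
gives $M\in\T\varphi_n$ for all $n$. In the left rule, $\K$ of a meet
contains $\K$ of each member. The case of $\exists$ is dual.

(a) A true sequent of equations is realized by the $\oplus$-sum of all
statements $x_i\cut\gamma_0$ and $x_0\cut\alpha_j$. Indeed, under each $\rho$
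some equation on the left is false or some equation on the right is true, and
the corresponding summand is in $\pole$. The axiom
$t=u,\varphi(t)\vdash\varphi(u)$ is realized by
$(x_2\cut\alpha_1)\oplus(x_1\cut\gamma_0)$. The first summand is in $\pole$
if $t=u$ is true, and the second if it is false.

(b) The axioms are realized by $\tilde0\cut\alpha$ and
$x\cut y.(\Succ\<y\>\cut\alpha)$. For the induction rule, let $S_0$ and $S_1$
realize the premises, with $\alpha$ for the formula on the right and $z$ for
$\varphi(y)$. Form $I(L)$ as in Section~\ref{sec:ex}, and substitute for the
side formulas. We claim that $\tilde n\cut I(L)\in\pole$ for all
$L\in\K\varphi_n$. For $n=0$ this follows from \eqref{eq:iter}. If it holds
for $n$, then $(\tilde n\cut I(\beta)).\beta\in\T\varphi_n$, and
\eqref{eq:iter} gives it for $n+1$. So $x\cut I(\beta)$ realizes the
conclusion.

(c) The axiom is realized by $\In\<x\>\cut\alpha$. If $S$ realizes the
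premise of the rule, with $z$ and $\alpha$ for its active formulas, then
$x\cut\itr_\alpha[z.(S),\beta]$ realizes the conclusion by
Lemma~\ref{lem:mono2}(2). The rules for $\nu$ are dual.
\end{proof}

The next proposition explains the strength of $\DCN$. With non-deterministic
reduction, the positive connectives can be realized without changing the
type. A positive operator then acts on the candidates at one fixed type, and
its fixed point needs no recursive type.

\begin{prop}\label{prop:flat}
Each predicate symbol $\PP$ of $\ID$ can be given a type of $\DCN$ and, for
each pole, a family of candidates, so that the relativized fixed point axioms
are realized in $\DCN$ with respect to $\to_g$.
\end{prop}
\begin{proof}
We add \emph{flat} connectives to the language. If $\chi$ and $\chi'$ have
the same type $U$, then $\chi\sqcap\chi'$, $\chi\sqcup\chi'$,
$\bigsqcap y\,\chi$ and $\bigsqcup y\,\chi$ are formulas of type $U$. They
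are interpreted by the meet or join of the interpretations, taken over all
values of $y$ in the last two cases.

The LK rules of $\land,\lor,\forall,\exists$ preserve realizability when they
are stated for these connectives. For the right rule of $\sqcap$, let
$M\in\T\cA$ and $N\in\T\cB$. The term
$((M\cut\alpha)\oplus(N\cut\alpha)).\alpha$ is in both $\T\cA$ and $\T\cB$,
and hence in $\T(\cA\sqcap\cB)$. For the left rules we use
$\K\cA\cup\K\cB\subseteq\K(\cA\sqcap\cB)$. The two rules of $\bigsqcap y$
leave the realizer unchanged. The rules of joins are dual.

We treat the symbols $\PP$ in their order of introduction. Let $\varphi(Z,y)$
be the relativized operator of $\PP$ in negation normal form. It is built by
$\land,\lor,\forall,\exists$ from atoms $Z(t)$ and from formulas
$\psi_1,\ldots,\psi_k$ that do not contain $Z$. These formulas already have
types and interpretations, and we may assume $k\ge1$. Put
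$U=|\psi_1|\lor\cdots\lor|\psi_k|$, and let $\iota_i(M)$ be the injection of
$M$ into the $i$-th summand.

Add formulas $\psi_i^\flat$ of type $U$, interpreted by
$\lceil\{\iota_i(M)\mid M\in\T\sem{\psi_i}\rho\}\rceil$. The sequent
$\psi_i\vdash\psi_i^\flat$ is realized by $\iota_i(x)\cut\alpha$. Its
converse is realized by $x\cut K$, where $K$ is the nested case coterm with
$\alpha$ in the $i$-th place and dummies elsewhere.

Give $Z(t)$ and $\PP(t)$ the type $U$. Let $\varphi^\flat(Z,y)$ be obtained
from $\varphi$ by replacing each $\psi_i$ by $\psi_i^\flat$, and each of the
connectives above the $\psi_i$ and the atoms $Z(t)$ by its flat version. It
has the type $U$, and its interpretation is monotone in $Z$. Interpret $\PP$
by a fixed point of
$\cX\mapsto(\sem{\varphi^\flat}[Z:=\cX,y:=n])_{n\in\mathbb N}$. Then $\PP(y)$
and $\varphi^\flat(\PP,y)$ have the same type and the same interpretation, so
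$x\cut\alpha$ realizes both sequents between them.

Flat and ordinary connectives obey the same rules. By induction on $\varphi$,
both sequents between $\varphi^\flat(\PP,y)$ and $\varphi(\PP,y)$ are
therefore derivable from those between $\psi_i$ and $\psi_i^\flat$. The
argument for Proposition~\ref{prop:real} applies to the extended language,
and so the axiom for $\PP$ is realized. Only types of $\DCN$ occur, and the
only iterators are those for (b), which are unfolded on numerals.
\end{proof}

\begin{prop}\label{prop:low}
Let $f:\mathbb N\to\mathbb N$.
\begin{enumerate}
\item If $f$ is provably total in $\muPA$, there is a coterm $K$ of type
$\Nat$ in $\DCmn$, derived with strictly positive types, such that
$h(\tilde n\cut K)\ge f(n)$ for all $n$.
\item If $f$ is provably total in $\ID$, there is a coterm $K$ of type $\Nat$
in $\DCN$ such that $h_g(\tilde n\cut K)\ge f(n)$ for all $n$.
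\end{enumerate}
\end{prop}
\begin{proof}
Let $y$ code the value of $f$ together with a witness for its $\Sigma_1$
definition. This gives a primitive recursive $g$ such that the theory proves
$\forall x\exists y\,g(x,y)=0$, and $g(n,m)=0$ implies $m\ge f(n)$. By
Lemma~\ref{lem:rel} and Propositions~\ref{prop:real} and~\ref{prop:flat},
some statement $S$ realizes \eqref{eq:goal}, with a variable $x$ and a
covariable $\alpha$. Put
\[
L=w.((w\cut\fst[J])\oplus(w\cut\snd[\gamma_0])),\qquad
K=x.(S[[L,L]/\alpha]).
\]
Fix $n$. Let $\pole$ be the set of statements that have a reduction sequence
of length at least $f(n)$. In case (2) we use guarded reduction. This set is
a pole.

Let $m$ be any number. If $g(n,m)=0$, then $m\ge f(n)$, so
$J\in\K\sem{\NN(m)}$ by \eqref{eq:count}. Otherwise
$\gamma_0\in\K\sem{g(n,m)=0}$. In either case
$L\in\K\sem{\NN(m)\land g(n,m)=0}$. Hence
$[L,L]\in\K\sem{\exists y(\NN(y)\land g(n,y)=0)}$. Since
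$\tilde n\in\T\sem{\NN(n)}$, the statement $S[\tilde n/x,[L,L]/\alpha]$ is in
$\pole$. It is a reduct of $\tilde n\cut K$.
\end{proof}

We can now state the optimal bounds.

\begin{thm}[Optimal bound for $\DCmn$]\label{thm:opt}
For $f:\mathbb N\to\mathbb N$, the following are equivalent.
\begin{enumerate}
\item $f$ is bounded by a provably total function of $\PCA$.
\item There is a coterm $K$ of type $\Nat$ in $\DCmn$ such that
$f(n)\le h(\tilde n\cut K)$ for all $n$.
\item There is such a coterm whose derivation uses only strictly positive
types.
\end{enumerate}
Moreover, $\PCA$ proves strong normalization of the $\cF$-typed expressions
for each finite $\cF$, but it does not prove strong normalization of $\DCmn$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:known}(1), Proposition~\ref{prop:low}(1) shows that (1)
implies (3), and Proposition~\ref{prop:upmu} gives the claim about finite
$\cF$. Clearly (3) implies (2). For a given $K$, all statements
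$\tilde n\cut K$ are provably $\cF$-typed for one finite $\cF$. The value of
$h$ on an SN expression is computed by exhausting its reduction tree. So
$n\mapsto h(\tilde n\cut K)$ is provably total in $\PCA$, and (2) implies (1).

Suppose that $\PCA$ proves strong normalization of $\DCmn$. Let $d(n)$ be one
more than the maximum of $h(\tilde n\cut K)$ over all coterms $K$ of type
$\Nat$ that have a derivation with code at most $n$. Then $d$ is provably
total. By (2), some $K$ satisfies $d(n)\le h(\tilde n\cut K)$ for all $n$.
This fails when $n$ is the code of a derivation of $K$.
\end{proof}

\begin{thm}[Bounds for $\DCN$]\label{thm:nat}
A function $f:\mathbb N\to\mathbb N$ is bounded by a provably total function
of $\ATR$ if and only if there is a coterm $K$ of type $\Nat$ in $\DCN$ such
that $f(n)\le h_g(\tilde n\cut K)$ for all $n$. In particular, there is a
single such $K$ for which $\PA$ does not prove that all the statements
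$\tilde n\cut K$ are SN, either for $\to_g$ or for $\to$.
\end{thm}
\begin{proof}
The equivalence follows as above from Theorem~\ref{thm:known}(2) and
Propositions~\ref{prop:upnat} and~\ref{prop:low}(2). The theory $\ATR$ proves
the $1$-consistency of $\PA$. By diagonalization, it proves the totality of a
function $f$ that is not bounded by any provably total function of $\PA$.
Take $K$ for this $f$. Then neither $h_g(\tilde n\cut K)$ nor
$h(\tilde n\cut K)$ is provably total in $\PA$.
\end{proof}

\section{Conclusion}

We have extended strong normalization of the non-deterministic dual calculus
to a second-order system with primitive recursion, primitive corecursion and
recursive types, and we have shown that positivity is the exact condition on
recursive types. For $\DCmn$ itself, the lengths of reductions are measured
exactly by $\PCA$, with or without the restriction to strictly positive
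types. For natural numbers alone and guarded reduction, they are measured
exactly by $\ATR$.

One bound remains inexact. For $\DCN$ with unguarded reduction we have proved
the lower bound $\ATR$, but not a matching upper bound. An iterator can then
be unfolded on a successor whose argument is an abstraction, and our
interpretation of $\Nat$ uses a least fixed point to handle this.

Strong normalization and the upper bounds pass to every subrelation of $\to$,
including the weak call-by-value and call-by-name reductions of \cite{KT13}.
Our lower bounds use both directions of a cut, and we have not treated the
$\varsigma$-rules. The exact bounds for the call-by-value and call-by-name
systems are left for future work.

\end{document}
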